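\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\renewcommand{\L}{\mathrm{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Cov}{Cov}

\title[The numerical index of real $\L^p$-spaces]{The numerical index of real $\L^p$-spaces:\\ a counterexample and a sharp inequality}
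\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<\infty$, $p\neq 2$, and let $M_p$ be the numerical radius of the rotation by a right angle on the real $\ell^p$-plane. Mart\'in, Mer\'i and Popov conjectured that $M_p\|T\|\le v(T)$ for every operator $T$ on a real $\L^p$-space, where $v$ is the numerical radius. We disprove this for every such $p$ and in every dimension greater than two. We also show that the diagonal of $T$ is the only obstruction: if $d(T)$ denotes its size, then
\[
 M_p\|T\|\le v(T)+\tfrac23\, d(T).
\]
In particular, $M_p$ is the exact constant for compact and for narrow operators on $\L^p(0,1)$, while the numerical index of this space lies in $[\frac35M_p,M_p)$. The main tool is a polarization formula for the nonlinear form $\langle |u|^{p-2}u,Tu\rangle$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

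Let $(\Omega,\mu)$ be a $\sigma$-finite measure space, let $1<p<\infty$ with conjugate exponent $q$, and let $\L^p$ be the corresponding \emph{real} Lebesgue space. Its $m$-dimensional version is denoted by $\ell^p_m$. The numerical radius of a bounded operator $T$ on $\L^p$ and the numerical index of the space are
\[
 v(T)\coloneqq\sup_{\|u\|_p=1}\Bigl|\int_\Omega |u|^{p-2}u\;Tu\dd\mu\Bigr|,
 \qquad n(\L^p)\coloneqq\inf_{T\ne0}\frac{v(T)}{\|T\|}.
\]
By the Lumer--Phillips theorem, $v(T)$ is the least $\omega$ such that $\|\e^{tT}\|\le \e^{\omega|t|}$ for all $t\in\R$. The problem of computing $n(\L^p)$ was posed in 1970 by Duncan, McGregor, Pryce and White \cite{DMPW}. For background we refer to the survey \cite{KMP}.

The rotation $J(x,y)\coloneqq(y,-x)$ is an isometry of $\ell^p_2$ with numerical radius
\[
 M_p\coloneqq\max_{0\le t\le1}\frac{|t^{p-1}-t|}{1+t^p},
\]
which is positive unless $p=2$. Mart\'in, Mer\'i and Popov \cite{MMP1,MMP2} proved that
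\begin{equation}\label{eq:known}
 \frac{\kappa_p}{6}\,M_p\le n(\L^p)\le M_p,\qquad \kappa_p\coloneqq p^{-1/p}q^{-1/q},
\end{equation}
whenever $\dim\L^p\ge2$. They conjectured that the upper bound is the true value, and that $\kappa_p$ plays the same role for complex scalars; see also the account in \cite{Per}. Earlier, Kadets, Mart\'in and Pay\'a had asked whether $n(\ell^p)=n(\ell^p_2)$ \cite[Problem~4]{KMP}.

There have been two recent developments. Chiclana \cite{Chi} confirmed the real conjecture in the plane, that is, $n(\ell^p_2)=M_p$ for all $p$, completing work of Mer\'i and Quero \cite{MQ1,MQ2}. Perelmuter \cite{Per} disproved the complex conjecture, which fails already in the plane. The real conjecture in higher dimensions was left open.

\subsection{Main results}

We first settle the real conjecture.

\begin{thm}\label{thm:counter}
Let $1<p<\infty$, $p\neq2$. Then $n(\ell^p_3)<M_p$. Consequently,
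\[
 n(\L^p)<M_p\qquad\text{whenever }\dim\L^p\ge3.
\]
\end{thm}

Together with \cite{Chi}, this shows that the conjectured formula holds in dimension two and in no other dimension, and it answers \cite[Problem~4]{KMP} in the negative for real scalars.

Our second result identifies the reason for the failure. We measure the diagonal of $T$ by
\[
 d(T)\coloneqq\sup_{0<\mu(A)<\infty}\ \inf_{\cP}\ \frac1{\mu(A)}\sum_{B\in\cP}\Bigl|\int_B T\one_B\dd\mu\Bigr|,
\]
where $\cP$ runs through the finite measurable partitions of $A$. For a matrix on $\ell^p$ or $\ell^p_m$, this is $\sup_j|T_{jj}|$.

\begin{thm}\label{thm:main}
Let $1<p<\infty$. Every bounded operator $T$ on $\L^p$ satisfies
\[
 M_p\|T\|\le v(T)+\tfrac23\,d(T).
\]
\end{thm}

Thus the conjectured inequality does hold for all matrices with zero diagonal, in any dimension, and $J$ shows that it is sharp in this class.

On atomless spaces, many operators have no diagonal. Recall that $T$ is \emph{narrow} if every set of finite measure can be split into two parts $A^\pm$ of equal measure such that $\|T(\one_{A^+}-\one_{A^-})\|_p$ is as small as we please. Compact operators are narrow, because Rademacher sequences are weakly null. The best constant for narrow operators was introduced in \cite{MMP2}, and bounded from below there by $\max_{\tau>0}(\kappa_p\tau^{p-1}-\tau)/(1+\tau^p)$. We obtain its value.

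\begin{cor}\label{cor:narrow}
Let $\mu\neq 0$ be atomless and let $1<p<\infty$. Then $M_p\|T\|\le v(T)$ for every narrow operator $T$ on $\L^p$, and equality holds for an operator of rank two.
\end{cor}

In particular, for $p\ne2$ the numerical index of $\L^p(0,1)$ is strictly smaller than its analogue for compact operators. For arbitrary operators we get the following.

\begin{cor}\label{cor:index}
Let $1<p<\infty$, $p\ne2$, and $\dim\L^p\ge3$. Then
\[
 \tfrac35M_p\le n(\L^p)<M_p.
\]
\end{cor}

The factor $\kappa_p/6$ in \eqref{eq:known} lies between $1/12$ and $1/6$, so both sides of \eqref{eq:known} are improved for every $p \neq 2$. We do not determine the exact value of $n(\L^p)$ in dimensions greater than two.

Finally, there is a sharp inequality with constant $M_p$ that needs no assumption on the diagonal. In its statement, $T$ acts on complex functions by linearity.

\begin{thm}\label{thm:imag}
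Let $1<p<\infty$. For every bounded operator $T$ on $\L^p$ and all $z=h+\ii k$ with $h,k\in\L^p$,
\[
 M_p\,\Bigl|\Im\int_\Omega|z|^{p-2}\bar z\;Tz\dd\mu\Bigr|\le v(T)\,\|z\|_p^p .
\]
Equality holds for $T=J$ and $z=(1,\ii)$.
\end{thm}

\subsection{Proof strategies}

Put $\phi(x)\coloneqq|x|^{p-2}x$ and consider the nonlinear form
\[
 H(u,w)\coloneqq\langle\phi(u),Tw\rangle,\qquad H(u)\coloneqq H(u,u).
\]
The numerical radius controls $H(u)$, whereas $\|T\|$ is the supremum of the mixed values $H(u,w)$ over unit vectors. Egert, Giesselmann and Hoffmann \cite{EGH} met the same difficulty in their work on maximal regularity, for a time-integrated version of $H$. Their approach, which ours resembles, is a nonlinear polarization: vary $H(u)$ in two ways, and combine the resulting identities so that the one uncontrolled mixed term cancels.

In \cite{EGH} the two variations go in a real and in an imaginary direction. The exponent is an even integer, and a bound for $\Im H$ comes from the hypotheses. Neither is available to us. We use random variations. Given $h$ and $k$, we construct random functions $X$ and $Y$ with
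\[
 \E X=h,\qquad \E\phi(Y)=\phi(k),
\]
such that at each point of $\Omega$ the pair $(X,Y)$ is extremal for $v(J)$; see Sections~\ref{sec:plane} and~\ref{sec:pairs}. If $T$ attains its norm $1$ at $h$ and $k=Th$, then $T^*\phi(k)=\phi(h)$. The first equation evaluates $\E H(X)$ and the second one evaluates $\E H(Y)$, up to contributions from the diagonal of $T$. Their sum contains the uncontrolled term $\langle\phi(h),k\rangle+\langle\phi(k),h\rangle$, which cancels when we repeat the construction for $(h,-k)$ and subtract. This is the polarization formula of Section~\ref{sec:polar}. It yields Theorem~\ref{thm:main}. Averaging over the rotations of $h+\ii k$ removes the diagonal altogether and yields Theorem~\ref{thm:imag}.

Writing $h$ as an average of larger functions is a device from \cite{MMP2}, where it serves to compute the absolute numerical index. Two-point splittings along the lines of equality in a scalar inequality are familiar from Burkholder's work \cite{Bur}.

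The remainder in the polarization formula suggests looking for a counterexample among small perturbations, with non-zero diagonal, of an extremal operator. For $p>2$, we find in Section~\ref{sec:counter} a perturbation of size $\eta$ in three dimensions that raises the numerical radius by $O(\eta^2)$ and the norm by at least a multiple of $\eta^q$.

\section{Notation and background}\label{sec:notation}

We write $\langle f,g\rangle\coloneqq\int_\Omega fg\dd\mu$, also for complex functions, and $T^*$ for the adjoint on $\L^q$. Simple functions are always integrable. For a set $B$ of finite measure we put
\[
 t_B\coloneqq\langle\one_B,T\one_B\rangle .
\]
Since $t_B=H(\one_B)$, the trivial partition shows that $d(T)\le v(T)$.

The map $\phi$ is a bijection between the unit spheres of $\L^p$ and $\L^q$, and its inverse is the corresponding map for $q$. Hence $v(T^*)=v(T)$. We also have $d(T^*)=d(T)$, and the substitution $t\mapsto t^{p-1}$ gives $M_p=M_q$. Therefore Theorems~\ref{thm:counter} and~\ref{thm:main} are invariant under duality. So is Theorem~\ref{thm:imag}, by the same argument with $z\mapsto|z|^{p-2}\bar z$ in place of $\phi$. As $M_2=0$, it suffices to prove the three theorems for $p>2$. \emph{In Sections~\ref{sec:plane}--\ref{sec:counter} we assume $p>2$ and write $M=M_p$.}

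We quote one result on numerical indices \cite{EK,AEK}, see also \cite[Section~1]{MMP1}: the sequence $(n(\ell^p_m))_m$ is non-increasing, and
\begin{equation}\label{eq:inf}
 n(\L^p)=\inf_m n(\ell^p_m)\qquad\text{if }\dim\L^p=\infty .
\end{equation}
The following standard lemma is a substitute for norm attainment.

\begin{lem}\label{lem:norming}
Let $\|T\|=1$ and $\eps>0$. There are simple functions $h,k$ with $\|h\|_p=\|k\|_p=1$ such that
\[
 \|Th-k\|_p\le\eps,\qquad\|T^*\phi(k)-\phi(h)\|_q\le\eps .
\]
\end{lem}

\begin{proof}
Choose simple unit vectors $h_n$ with $\|Th_n\|_p\to1$, and then simple unit vectors $k_n$ with $\|Th_n-k_n\|_p\to0$. Both $T^*\phi(k_n)$ and $\phi(h_n)$ lie in the unit ball of $\L^q$, and
\[
 \|T^*\phi(k_n)+\phi(h_n)\|_q\ge\langle\phi(k_n),Th_n\rangle+1\to2 .
\]
By uniform convexity of $\L^q$, their difference tends to zero.
\end{proof}

\section{The rotation in the plane}\label{sec:plane}

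We need precise information on the vectors at which $v(J)$ is attained. They are described by the zeros of
\[
 D(x,y)\coloneqq M\bigl(|x|^p+|y|^p\bigr)-\phi(x)y+\phi(y)x,\qquad (x,y)\in\R^2 .
\]

\begin{lem}\label{lem:plane}
We have $D\ge0$, and there is a number $a>1$ such that the zero set of $D$ is the union of two lines,
\[
 Z\coloneqq\{x=ay\}\cup\{y=-ax\}.
\]
The function $f\coloneqq D(\cdot,1)$ has positive second derivative at both of its zeros $a$ and $-1/a$.
\end{lem}

\begin{proof}
The function $D$ is even, homogeneous of degree $p$, and invariant under $J$. To prove $D\ge0$, we may therefore take $x,y\ge0$. If $x\le y$ and $y>0$, then $D(x,y)>0$. If $x>y$, then with $t=y/x$,
\[
 D(x,y)=x^p\bigl(M(1+t^p)-(t-t^{p-1})\bigr)\ge0,
\]
and equality holds for some $t\in(0,1)$. Hence $f(a)=0$ for some $a>1$.

The symmetries of $D$ give $f(x)=|x|^pf(-1/x)$ for $x\neq0$, so $x\mapsto-1/x$ exchanges the positive and the negative zeros of $f$. For $x<0$ we have
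\[
 f(x)=M(|x|^p+1)+|x|^{p-1}+x,
\]
and hence $f''(x)>0$. Being non-negative, $f$ has at most one zero on $(-\infty,0)$. Since $f(0)=M$ and $D(x,0)=M|x|^p$, the zero set of $D$ is $Z$. Finally, $f$ and $f'$ vanish at $-1/a$, so that $f''(a)=a^{p-4}f''(-1/a)>0$.
\end{proof}

As $D$ is continuously differentiable and non-negative, its gradient vanishes on $Z$. The equations $\partial_yD(x,1)=0$ and $\partial_xD(1,y)=0$ read
\begin{align}
 \phi(x)&=(p-1)x+pM, && x\in\{a,-1/a\},\label{eq:Z1}\\
 y&=(q-1)\phi(y)+qM, && y\in\{1/a,-a\}.\label{eq:Z2}
\end{align}
We abbreviate
\[
 b\coloneqq a^{p-1},\qquad s\coloneqq a-\frac1a,\qquad\sigma\coloneqq b-\frac1b,\qquad\beta\coloneqq s+qM .
\]
The two instances of \eqref{eq:Z1} are $b=(p-1)a+pM$ and $1/b=(p-1)/a-pM$. They imply
\begin{equation}\label{eq:rel}
 b+\frac1b=(p-1)\Bigl(a+\frac1a\Bigr),\qquad (q-1)\sigma=s+2qM,\qquad qM<\frac1a .
\end{equation}

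\section{Two lemmas for random pairs}\label{sec:pairs}

We now replace each point of the plane by a random point of $Z$.

\begin{defn}\label{def:pair}
The \emph{random pair} $(X,Y)$ of $(x,y)\in\R^2$ is defined as follows.
\begin{enumerate}[(I)]
\item If $y\ne0$ and $-1/a\le x/y\le a$, then $Y=y$, and $X$ takes the values $ay$ and $-y/a$ with probabilities determined by $\E X=x$.
\item If $x\ne0$ and $-a\le y/x\le1/a$, then $X=x$, and $Y$ takes the values $x/a$ and $-ax$ with probabilities determined by $\E\phi(Y)=\phi(y)$.
\end{enumerate}
At the origin, $X=Y=0$.
\end{defn}

Every non-zero point is of type (I) or (II). The two types overlap only on $Z$, where both give $(X,Y)=(x,y)$. In all cases $(X,Y)\in Z$, $\E X=x$, $\E\phi(Y)=\phi(y)$, and
\begin{equation}\label{eq:size}
 |X|,|Y|\le a\max(|x|,|y|).
\end{equation}
We introduce the following functions of $(x,y)$:
\begin{align*}
 F&\coloneqq\E\phi(X), & N_1&\coloneqq\E|X|^p, & C_1&\coloneqq\Cov(\phi(X),X),\\
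 G&\coloneqq\E Y, & N_2&\coloneqq\E|Y|^p, & C_2&\coloneqq\Cov(\phi(Y),Y),
\end{align*}
as well as $N\coloneqq N_1+N_2$ and $C\coloneqq C_1+C_2$. They are continuous. The functions $N_j$ and $C_j$ are even and homogeneous of degree $p$, and $F$ is positively homogeneous of degree $p-1$.

The first lemma is the pointwise identity behind the polarization formula.

\begin{lem}\label{lem:identity}
For all $(x,y)\in\R^2$,
\[
 yF(x,y)+\phi(x)G(x,y)=MN(x,y)+\phi(x)y+\phi(y)x .
\]
\end{lem}

\begin{proof}
Either $X=x$ or $Y=y$, so $(\phi(X)-\phi(x))(Y-y)=0$. Together with $D(X,Y)=0$, this gives
\begin{align*}
 \phi(X)y+\phi(x)Y&=\phi(X)Y+\phi(x)y\\
 &=M\bigl(|X|^p+|Y|^p\bigr)+\phi(Y)X+\phi(x)y .
\end{align*}
We take expectations. Since one of the two factors is constant, $\E[\phi(Y)X]=\phi(y)x$.
\end{proof}

The second lemma will control the diagonal of $T$. It is needed only if $d(T)>0$. Let
\[
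 \Delta(x,y)\coloneqq C(x,y)-C(x,-y),\qquad\Sigma(x,y)\coloneqq N(x,y)+N(x,-y).
\]

\begin{lem}\label{lem:cov}
Let $\delta\coloneqq(1-a^{-2})/q$. Then $|\Delta|\le\delta\Sigma$ on $\R^2$, and $\delta\le2/3$.
\end{lem}

\begin{proof}
We begin by computing $C$ and $N$. If $(x,1)$ is of type (I), then $X^2=1+sX$, and \eqref{eq:Z1} gives
\begin{equation}\label{eq:typeI}
 C(x,1)=(p-1)(1+sx-x^2),\qquad N(x,1)=p+(p-1)\beta x .
\end{equation}
If $(1,y)$ is of type (II), then $\phi(Y)^2=1-\sigma\phi(Y)$. With $\xi=\phi(y)$, we obtain from \eqref{eq:Z2} and \eqref{eq:rel} that
\begin{equation}\label{eq:typeII}
 C(1,y)=(q-1)(1-\sigma\xi-\xi^2),\qquad N(1,y)=q-\beta\xi .
\end{equation}
By symmetry and homogeneity it suffices to treat the following three cases.

\emph{Case 1: $y=1$ and $0\le x\le1/a$.} Both $(x,1)$ and $(-x,1)$ are of type (I). Hence $\Delta=2(p-1)sx$ and $\Sigma=2p$, so that $|\Delta|/\Sigma\le s/(aq)=\delta$.

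\emph{Case 2: $x=1$ and $0\le y\le1/a$.} Both $(1,y)$ and $(1,-y)$ are of type (II). Hence $\Delta=-2(q-1)\sigma\xi$ and $\Sigma=2q$, where $0\le\xi\le1/b$. Bernoulli's inequality yields
\[
 \frac{|\Delta|}{\Sigma}\le\frac{1-b^{-2}}p\le\frac{(p-1)(1-a^{-2})}p=\delta .
\]

\emph{Case 3: $x,y>0$ and $1/a\le x/y\le a$.} Now $(x,y)$ is of type (I) and $(x,-y)$ is of type (II). By \eqref{eq:typeI}, \eqref{eq:typeII} and homogeneity,
\begin{align*}
 \Delta&=(p-1)\bigl(y^p+sxy^{p-1}-x^2y^{p-2}\bigr)-(q-1)\bigl(x^p+\sigma xy^{p-1}-x^{2-p}y^{2p-2}\bigr),\\
 \Sigma&=py^p+qx^p+p\beta xy^{p-1}.
\end{align*}
For the upper bound we fix $y=1$ and let $x$ increase from $1/a$ to $a$. The second bracket in $\Delta$ is increasing in $x$, and $\beta\ge s$. Using also $s\le a$, we find
\[
 \partial_x\Delta\le(p-1)\Bigl(s-\frac2a\Bigr)\le(p-1)\Bigl(s-\frac s{a^2}\Bigr)=\delta ps\le\delta\,\partial_x\Sigma .
\]
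Thus the inequality $\Delta\le\delta\Sigma$, which holds at $x=1/a$ by Case~1, persists.

For the lower bound we fix $x=1$, let $y$ increase from $1/a$ to $a$, and differentiate with respect to $\xi=y^{p-1}$. This gives
\[
 \partial_\xi\Delta\ge py+(p-1)s-\frac{p-2}y-(q-1)\sigma\ge a+\frac1a-(s+2qM)>0,
\]
where we have inserted $y=1/a$ in the second step and used \eqref{eq:rel}. Since $\Sigma$ is increasing as well, the inequality $\Delta+\delta\Sigma\ge0$ persists from Case~2.

It remains to prove $\delta\le2/3$. For $p\le3$ this follows from $1/q\le2/3$. Let $r\coloneqq p-2>1$ and suppose that $\delta>2/3$, which means $a^2>3(r+1)/(r-1)$. The first identity in \eqref{eq:rel} then gives
\[
 a^r<(r+1)(1+a^{-2})<\tfrac43(r+1).
\]
On the other hand, $\log\frac{r+1}{r-1}\ge\frac2r$ implies
\[
 a^r>3^{r/2}\e\ge\e\bigl(1+\tfrac r2\bigr)>\tfrac43(r+1).
\]
This contradiction completes the proof.
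\end{proof}

\section{The polarization formula}\label{sec:polar}

Let $h,k$ be simple functions. A finite family $\cP$ of disjoint sets of finite measure is called \emph{adapted} if $h,k$ take constant values $h_B,k_B$ on each $B\in\cP$ and vanish outside the union of $\cP$. For such a family, let $(X_B,Y_B)$ be the random pair of $(h_B,k_B)$, chosen independently for different $B$. We call
\[
 X\coloneqq\sum_{B\in\cP}X_B\one_B,\qquad Y\coloneqq\sum_{B\in\cP}Y_B\one_B
\]
the \emph{random functions} of $(h,k)$. They take finitely many values in $\L^p$, and
\begin{equation}\label{eq:cost}
 |\E H(X)|\le v(T)\int_\Omega N_1(h,k)\dd\mu,\qquad|\E H(Y)|\le v(T)\int_\Omega N_2(h,k)\dd\mu .
\end{equation}

\begin{lem}\label{lem:expect}
We have
\begin{enumerate}[(a)]
\item\label{item:X} $\E H(X)=\langle F(h,k),Th\rangle+\sum_{B\in\cP}t_B\,C_1(h_B,k_B)$,
\item\label{item:Y} $\E H(Y)=\langle T^*\phi(k),G(h,k)\rangle+\sum_{B\in\cP}t_B\,C_2(h_B,k_B)$.
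\end{enumerate}
\end{lem}

\begin{proof}
We expand
\[
 H(X)=\sum_{B,B'\in\cP}\phi(X_B)X_{B'}\langle\one_B,T\one_{B'}\rangle .
\]
For $B\ne B'$, independence gives $\E[\phi(X_B)X_{B'}]=F(h_B,k_B)h_{B'}$. For $B=B'$, the expectation exceeds this product by $C_1(h_B,k_B)$. This proves \ref{item:X}. The proof of \ref{item:Y} is the same, using $\E\phi(Y_B)=\phi(k_B)$.
\end{proof}

Adding the two formulas brings Lemma~\ref{lem:identity} into play.

\begin{prop}\label{prop:polar}
Let $\|T\|=1$, let $\eps,h,k$ be as in Lemma~\ref{lem:norming}, and let $\cP$ be adapted. If $X^\pm,Y^\pm$ are the random functions of $(h,\pm k)$, then
\[
 \E\bigl[H(X^+)+H(Y^+)-H(X^-)-H(Y^-)\bigr]
 =M\int_\Omega\Sigma(h,k)\dd\mu+\sum_{B\in\cP}t_B\,\Delta(h_B,k_B)+\rho,
\]
where $|\rho|\le4(2a)^{p-1}\eps$.
\end{prop}

\begin{proof}
By \eqref{eq:size}, we have $\|F(h,\pm k)\|_q\le(2a)^{p-1}$ and $\|G(h,\pm k)\|_p\le2a$. In Lemma~\ref{lem:expect} we may therefore replace $Th$ by $k$ and $T^*\phi(\pm k)$ by $\pm\phi(h)$, at the cost of an error of at most $(2a)^{p-1}\eps$ each time. So, up to an error of at most $2(2a)^{p-1}\eps$, the quantity $\E[H(X^\pm)+H(Y^\pm)]$ equals
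\[
 \pm\int_\Omega\bigl(\pm k\,F(h,\pm k)+\phi(h)\,G(h,\pm k)\bigr)\dd\mu+\sum_{B\in\cP}t_B\,C(h_B,\pm k_B).
\]
By Lemma~\ref{lem:identity} at the points $(h,\pm k)$, this is
\[
 \pm M\int_\Omega N(h,\pm k)\dd\mu+\langle\phi(h),k\rangle+\langle\phi(k),h\rangle+\sum_{B\in\cP}t_B\,C(h_B,\pm k_B).
\]
The two pairings do not depend on the sign, and they cancel upon subtraction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:imag}}

Both proofs compare the exact formulas of the previous section with the bound \eqref{eq:cost}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\|T\|=1$. Given $\eps>0$, take $h,k$ from Lemma~\ref{lem:norming}. The pair $(h,k)$ has finitely many level sets $A$ on which it is non-zero, and we may discard those of measure zero. By definition of $d(T)$, each remaining $A$ has a finite partition into sets $B$ with
\[
 \sum_{B\subseteq A}|t_B|\le(d(T)+\eps)\,\mu(A).
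\]
All these sets together form an adapted family $\cP$. Put $I\coloneqq\int_\Omega\Sigma(h,k)\dd\mu$. Since $h$ and $k$ are constant on each $A$, Lemma~\ref{lem:cov} gives
\[
 \Bigl|\sum_{B\in\cP}t_B\,\Delta(h_B,k_B)\Bigr|\le\delta\,(d(T)+\eps)\,I .
\]
By \eqref{eq:cost}, the left-hand side in Proposition~\ref{prop:polar} is at most $v(T)I$. Hence
\[
 MI\le v(T)I+\delta\,(d(T)+\eps)\,I+4(2a)^{p-1}\eps .
\]
Jensen's inequality shows $N_1(x,y)\ge|x|^p$, so that $I\ge2$. We divide by $I$ and let $\eps\to0$ to obtain
\[
 M\le v(T)+\delta\,d(T)\le v(T)+\tfrac23\,d(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imag}]
We extend $H$ to complex functions by $H(z)\coloneqq\langle|z|^{p-2}\bar z,Tz\rangle$. By continuity we may assume that $z$ is simple, and we fix an adapted family $\cP$. We regard $F,N_1,C_1$ as functions of $x+\ii y\in\C$ and set
\[
 \gamma\coloneqq\frac1{2\pi}\int_0^{2\pi}F(\e^{\ii\theta})\,\e^{\ii\theta}\dd\theta .
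\]
Let $\nu>0$ and $c$ be the mean values of $N_1$ and $C_1$ over the unit circle. By homogeneity,
\[
 \frac1{2\pi}\int_0^{2\pi}F(\e^{-\ii\theta}w)\,\e^{-\ii\theta}\dd\theta=\gamma\,|w|^{p-2}\bar w,\qquad w\in\C .
\]
We apply Lemma~\ref{lem:expect}~\ref{item:X} and \eqref{eq:cost} to the real and imaginary parts of $\e^{-\ii\theta}z$ and average over $\theta$. This leads to
\[
 \Bigl|\Re\bigl(\gamma H(z)\bigr)+c\sum_{B\in\cP}t_B|z_B|^p\Bigr|\le\nu\,v(T)\|z\|_p^p .
\]
Replacing $z$ by $\bar z$ conjugates $H(z)$ and leaves the sum unchanged. Subtraction therefore gives
\[
 |\Im\gamma|\,|\Im H(z)|\le\nu\,v(T)\|z\|_p^p .
\]

It remains to show $\Im\gamma=M\nu$, that is, that $U\coloneqq yF-MN_1$ has mean zero on the unit circle. At points of type (II) we have $U(x,y)=\phi(x)y-M|x|^p$. At points of type (I), the equation $D(X,y)=0$ gives $U(x,y)=\phi(y)x+M|y|^p$. The rotation $J$ exchanges the two types, and these formulas show $U(y,-x)=-U(x,y)$. Hence the mean vanishes.

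For the case of equality, note that $J(1,\ii)=\ii(1,\ii)$ and $v(J)=M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

By \eqref{eq:inf} and the monotonicity of $n(\ell^p_m)$, it suffices to show $n(\ell^p_3)<M$. We realize $\ell^p_3$ as the $\L^p$-space on three points of masses $\frac12,\frac12,1$. Thus, for $u=(x_1,x_2,y)$,
\[
 \|u\|_p^p=\tfrac12|x_1|^p+\tfrac12|x_2|^p+|y|^p .
\]
For $\eta>0$ we consider $T_\eta\coloneqq T_0+\eta S$, where
\[
 T_0\coloneqq\begin{pmatrix}0&0&1\\0&0&1\\-\frac12&-\frac12&0\end{pmatrix},\qquad
 S\coloneqq\begin{pmatrix}\alpha&1&0\\-1&-\alpha&0\\0&0&0\end{pmatrix},\qquad
 \alpha\coloneqq\frac{a^{p-2}-a^{2-p}}{a^p-a^{-p}} .
\]
Since $a>1$ and $p>2$, we have $0<\alpha<1$. The forms of $T_0$ and $S$ are
\begin{align*}
 H_0(u)&=\tfrac12\sum_{j=1}^2\bigl(\phi(x_j)y-\phi(y)x_j\bigr),\\
 H_S(u)&=\tfrac12\bigl(\alpha|x_1|^p-\alpha|x_2|^p+\phi(x_1)x_2-\phi(x_2)x_1\bigr),
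\end{align*}
and by Lemma~\ref{lem:plane},
\[
 R(u)\coloneqq M\|u\|_p^p-H_0(u)=\tfrac12D(x_1,y)+\tfrac12D(x_2,y)\ge0 .
\]
The value of $\alpha$ is chosen so that $H_S$ vanishes wherever $R$ does. We need this in quantitative form.

\begin{lem}\label{lem:K}
There is a constant $K$ such that $H_S(u)^2\le K\,R(u)\,\|u\|_p^p$ for all $u\in\R^3$.
\end{lem}

\begin{proof}
Both sides are even and homogeneous of degree $2p$. By compactness of the unit sphere, it suffices to prove the inequality near each $u_0\ne0$. This is clear if $R(u_0)>0$.

Let $R(u_0)=0$. By Lemma~\ref{lem:plane}, $u_0$ is a multiple of $(\chi_1,\chi_2,1)$ with $\chi_1,\chi_2\in\{a,-1/a\}$. By homogeneity we may restrict ourselves to points $u=(x_1,x_2,1)$ with $x$ close to $\chi$. Since $f''(\chi_j)>0$, there is $c>0$ such that for these points
\[
 R(u)=\tfrac12f(x_1)+\tfrac12f(x_2)\ge c\,|x-\chi|^2 .
\]
The form $H_S$ changes sign when $x_1$ and $x_2$ are exchanged. In particular, it vanishes if $x_1=x_2$. Moreover,
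\[
 2H_S(a,-1/a,1)=\alpha(a^p-a^{-p})-a^{p-2}+a^{2-p}=0 .
\]
So $H_S$ vanishes for all four choices of $\chi$. Being continuously differentiable, it satisfies $H_S(u)=O(|x-\chi|)$, and the claim follows.
\end{proof}

We first estimate the numerical radius of $T_\eta$. For $\|u\|_p=1$, Lemma~\ref{lem:K} and Young's inequality give $\eta|H_S(u)|\le R(u)+K\eta^2/4$, that is,
\[
 H_0(u)+\eta|H_S(u)|\le M+\tfrac K4\eta^2 .
\]
Replacing $y$ by $-y$ changes the sign of $H_0$ and does not affect $H_S$. Hence the same bound holds with $|H_0(u)|$ in place of $H_0(u)$, and
\begin{equation}\label{eq:radius}
 v(T_\eta)\le M+\tfrac K4\eta^2 .
\end{equation}

For the norm, we test the adjoint against $g\coloneqq(1,1,0)$, which satisfies $\|g\|_q=1$. We have
\[
 \langle g,T_\eta u\rangle=y+\tfrac12(1-\alpha)\eta\,(x_2-x_1),
\]
so that $T_\eta^*g=\bigl(-(1-\alpha)\eta,(1-\alpha)\eta,1\bigr)$. Consequently,
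\begin{equation}\label{eq:norm}
 \|T_\eta\|\ge\bigl(1+(1-\alpha)^q\eta^q\bigr)^{1/q}.
\end{equation}
Since $q<2$ and $\alpha<1$, the estimates \eqref{eq:radius} and \eqref{eq:norm} show that $v(T_\eta)<M\|T_\eta\|$ for all sufficiently small $\eta>0$. This proves Theorem~\ref{thm:counter}.\qed

\begin{rem}
For $p=4$ the example can be checked by hand. Here $M=1/\sqrt8$, $\alpha=1/4$, and $D(x_j,y)=MQ_j^2$ with $Q_j\coloneqq x_j^2-\sqrt2x_jy-y^2$. With $\tau\coloneqq x_1+x_2$,
\[
 8H_S(u)=\tau(2\tau+\sqrt2y)(Q_1-Q_2)-(x_1^2-x_2^2)(Q_1+Q_2).
\]
On the unit sphere we have $|\tau|\le2$, $|y|\le1$ and $(x_1^2-x_2^2)^2\le2$. The Cauchy--Schwarz inequality shows that $K=8/M$ is admissible, whence $v(T_\eta)\le M(1+16\eta^2)$. For $\eta=1/750$ we get
\[
 v(T_\eta)\le M\,(1+3\cdot10^{-5}),\qquad\|T_\eta\|\ge(1+10^{-4})^{3/4}\ge1+7\cdot10^{-5}.
\]
\end{rem}

\section{Proofs of Corollaries~\ref{cor:narrow} and~\ref{cor:index}}

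We return to general $p\in(1,\infty)$. Both corollaries follow from Theorem~\ref{thm:main} by estimating $d(T)$. For narrow operators we use repeated bisection, as in \cite[Section~4]{MMP2}.

\begin{proof}[Proof of Corollary~\ref{cor:narrow}]
Let $T$ be narrow. We claim that $d(T)=0$. For a set $B$ of finite measure, put $m(B)\coloneqq\int_B|T\one_B|\dd\mu$, so that $|t_B|\le m(B)$. If $B$ is split into $B^\pm$ and $r\coloneqq\one_{B^+}-\one_{B^-}$, then $T\one_{B^\pm}=\frac12(T\one_B\pm Tr)$, and hence
\[
 m(B^+)+m(B^-)\le\tfrac12m(B)+\tfrac12\mu(B)^{1/q}\|Tr\|_p .
\]
By narrowness, the last term can be made arbitrarily small. Starting from a set $A$ of finite measure and bisecting all pieces $j$ times, we obtain a partition $\cP$ of $A$ with
\[
 \sum_{B\in\cP}|t_B|\le2^{-j}\bigl(m(A)+1\bigr).
\]
This proves the claim, and Theorem~\ref{thm:main} yields $M_p\|T\|\le v(T)$.

For equality, take disjoint sets $A_1,A_2$ of the same measure $\lambda\in(0,\infty)$ and define
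\[
 Tu\coloneqq\frac1\lambda\bigl(\langle\one_{A_2},u\rangle\one_{A_1}-\langle\one_{A_1},u\rangle\one_{A_2}\bigr).
\]
This operator has rank two and norm one, and
\[
 H(u)=\frac1\lambda\int_{A_1}\int_{A_2}\bigl(\phi(u(\omega_1))u(\omega_2)-\phi(u(\omega_2))u(\omega_1)\bigr)\dd\mu(\omega_2)\dd\mu(\omega_1).
\]
By definition of $M_p$, the integrand is at most $M_p(|u(\omega_1)|^p+|u(\omega_2)|^p)$ in modulus. Therefore $v(T)\le M_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
The upper bound is Theorem~\ref{thm:counter}. Since $d(T)\le v(T)$, Theorem~\ref{thm:main} gives $M_p\|T\|\le\frac53v(T)$ for every $T$, which is the lower bound.
\end{proof}

\end{document}
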